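\documentclass[12pt,a4paper,oneside]{amsart}
\usepackage[margin=2.9cm]{geometry}
\usepackage{amsmath,amssymb,dsfont,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\Zb}{\mathbb Z}
\newcommand{\cN}{\mathcal N}
\newcommand{\one}{\mathds 1}
\newcommand{\eps}{\epsilon}
\newcommand{\br}[1]{\langle #1\rangle}

\title[Slow spreading in disordered media]{A short proof of slow spreading for Bose--Einstein condensates in disordered media}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lemm, Rademacher and Zhang proved that strong disorder slows down the spreading of the mean-field error for bosons on $\Zb^d$. We give a short, self-contained proof based on the Cauchy--Schwarz and Gr\"onwall inequalities. The key fact is that the error in a one-body observable grows at a rate controlled by its distance from the multiplication operators. The proof removes the $N^{-2}$ term from the original bound, and it works under either one of the two original localization hypotheses.
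\end{abstract}

\maketitle

\section{Introduction}

A strong random potential traps a single quantum particle \cite{And,FS,AM}. Much less is known about what survives of this effect when many particles interact, especially in dimension $d>1$; see \cite{MLL} for a recent result on spin systems. Mean-field bosons are a natural test case. To leading order in the particle number $N$ they follow the Hartree equation \cite{Hepp,RS}, and the error in the one-particle density matrix is of order $1/N$ \cite{ES,CLS}. One may then ask how fast this error spreads in space.

Lemm, Rademacher and Zhang showed in \cite{LRZa} that it spreads at most ballistically. In \cite{LRZ} they showed that, over a given distance, strong disorder makes the velocity arbitrarily small. Yang, Zhang and Ying \cite{YZY} have since studied this bound and the later stages of the dynamics numerically.

The proof in \cite{LRZ} passes to the fluctuation dynamics on a truncated Fock space. It estimates commutators with the quadratic, cubic and quartic parts of the generator, and combines two localization hypotheses through a geometric splitting. It also imports from \cite{LRZa} a moment bound and the passage from fluctuations to density matrices. Here we derive the result directly from the $N$-body Schr\"odinger equation, without any of these steps.

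\subsection{Summary of setup and main result}
Let the condensate start at distance at least $\rho$ from a ball, and let $O$ be an observable in that ball. Write $D_t$ for the difference between the normalized one-particle density matrix and its Hartree approximation. For every $\eps>0$ and sufficiently strong disorder, we prove
\[
|\Tr(D_tO)|\le 3\|O\|\,\frac{e^{K(t-\rho/\eps)}}{N},\qquad 0\le t\le\rho/\eps .
\]
The argument rests on one inequality. If a one-body operator $J_t$ is transported by the Hartree flow and $F$ is any multiplication operator, then
\[
\Big|\frac{d}{dt}\Tr(J_tD_t)\Big|\le K\,\|J_t-F\|\,\Big(\|D_t\|_1+\frac1N\Big).
\]
Taking $F=0$ gives the global bound $\|D_t\|_1\le e^{Kt}/N$. Next, let both $J_0$ and $F$ be the indicator function of the ball. At strong disorder $J_t$ stays close to $F$, so the same inequality gives an extra small factor. A positivity argument transfers this factor to every observable in the ball.

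\subsection{Organization of the paper}
Section~\ref{sec:setup} contains the statements, and Section~\ref{sec:fluc} proves the inequality above. Sections~\ref{sec:pf2} and~\ref{sec:pf1} complete the proofs under the linear localization hypothesis. Section~\ref{sec:alt} treats the alternative hypotheses and the examples.

\section{Setup and main results}\label{sec:setup}

Fix $d\ge1$, $U\in\mathbb R$ and a bounded potential $v:\Zb^d\to\mathbb R$. On $\ell^2=\ell^2(\Zb^d)$ let
\[
h=-\Delta+\lambda v,\qquad (\Delta f)(x)=\sum_{y\sim x}f(y),
\]
where $y\sim x$ means that the sites are nearest neighbors and $\lambda>0$ is the disorder strength. The Hamiltonian of $N\ge 1$ bosons acts on the symmetric subspace of $(\ell^2)^{\otimes N}$ by
\[
H_N=\sum_{i=1}^N h_i+\frac1N\sum_{i<j}V_{ij},\qquad V_{ij}=U\delta_{x_i,x_j}.
\]
This is the Hamiltonian of \cite{LRZ} in first quantization. Given unit vectors $\psi_{N,0}$ and $\varphi_0$, let $\psi_{N,t}=e^{-itH_N}\psi_{N,0}$ and let $\varphi_t$ solve the Hartree equation
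\begin{equation}\label{NLS}
i\partial_t\varphi_t=(h+W_t)\varphi_t,\qquad W_t=U|\varphi_t|^2 .
\end{equation}
All operators are bounded, so time derivatives exist in norm.

\medskip\noindent\textbf{Notation.}
We write $B_r=\{x\in\Zb^d:|x|\le r\}$, and $\|\cdot\|$ and $\|\cdot\|_1$ for the operator and trace norms. The one-particle density matrix $\gamma_{\psi_{N,t}}$ has trace $N$. We set
\[
\Gamma_t=\tfrac1N\gamma_{\psi_{N,t}},\qquad p_t=|\varphi_t\rangle\langle\varphi_t|,\qquad q_t=1-p_t,\qquad D_t=\Gamma_t-p_t,\qquad \alpha_t=\Tr(q_t\Gamma_t).
\]
Throughout,
\[
R\ge2r>0,\qquad \rho=R-r,\qquad K=10|U|+1 .
\]
In particular $r\le\rho$ and $R\le2\rho$. As in \cite{LRZ}, the model $(U,v)$ is fixed and we do not display the dependence of thresholds on it.

\subsection{Assumptions}
We need any \emph{one} of the following three conditions.

\begin{itemize}
\item[(C1)] There are a constant $C_1$ and rates $\gamma=\gamma(\lambda)\to\infty$ such that, for all large $\lambda$ and all $x,y$,
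\[
\sup_{t\ge0}|\br{e^{-ith}\delta_x,\delta_y}|\le C_1e^{|x|-\gamma|x-y|}.
\]
\item[(C2)] For all $\eps,M>0$ and every normalized $\varphi_0$ vanishing on $B_R$, the solution of \eqref{NLS} satisfies, for all sufficiently large $\lambda$,
\[
\sup_{0\le t\le\rho/\eps}\ \sum_{x\in B_r}|\varphi_t(x)|^2<e^{-M\rho/\eps}.
\]
\item[(C3)] No nearest-neighbor path along which $v$ is constant joins $B_r$ to the complement of $B_R$.
\end{itemize}

Conditions (C1) and (C2) come from \cite{LRZ}, where both are assumed. Our (C1) is the case $b=1$ of the condition there. We take $C_1$ independent of $\lambda$, which is how it is used in \cite[Lemma 4.1]{LRZ}. The wording of that condition would also allow $C_1$ to depend on $\lambda$. That reading is covered too, because (C2) suffices by itself. Condition (C3) is convenient for examples.

\subsection{Main results}

\begin{theorem}[Slow spreading of the mean-field error]\label{thm:main}
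Assume (C1), (C2) or (C3). For every $\eps>0$ there is $\lambda_*=\lambda_*(\eps,\rho,d)$ with the following property. Let $\lambda\ge\lambda_*$, let $\varphi_0$ be normalized and vanish on $B_R$, and let $\psi_{N,0}=\varphi_0^{\otimes N}$. Then, for all $N$, all $0\le t\le\rho/\eps$ and all operators $O=\one_{B_r}O\one_{B_r}$,
\begin{equation}\label{main}
\Big|\Tr\Big(\big(\tfrac1N\gamma_{\psi_{N,t}}-|\varphi_t\rangle\langle\varphi_t|\big)O\Big)\Big|\le 3\|O\|\,\frac{e^{K(t-\rho/\eps)}}{N}.
\end{equation}
\end{theorem}

This contains the main result of \cite{LRZ}, Theorem 2.1 there. That theorem has a constant $C(r,d)$ in place of $3$ and an additional term $C\|O\|e^{Kt}/N^2$, and it assumes that $\varphi_0$ has compact support.

The proof passes through a bound on fluctuations, which does not require a product state. Define the total and local numbers of fluctuations by
\[
\cN^+(t)=\sum_{i=1}^N(q_t)_i,\qquad \cN^+_{B_r}(t)=\sum_{i=1}^N(q_t\one_{B_r}q_t)_i .
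\]

\begin{theorem}[Slow propagation of fluctuations]\label{thm:fluc}
Assume (C1), (C2) or (C3), and let $\eps$, $\lambda$ and $\varphi_0$ be as in Theorem~\ref{thm:main}. Let $\psi_{N,0}$ be a normalized symmetric state with $\br{\psi_{N,0},\cN^+_{B_R}(0)\psi_{N,0}}=0$. Then, for $0\le t\le\rho/\eps$,
\[
\br{\psi_{N,t},\cN^+_{B_r}(t)\psi_{N,t}}\le 2e^{K(t-\rho/\eps)}\br{\psi_{N,0},(\cN^+(0)+1)\psi_{N,0}}.
\]
\end{theorem}

This contains \cite[Theorem 2.3]{LRZ}, which has two further error terms and involves the second moment of the initial number of fluctuations.

\subsection{Examples}
The two models of \cite{LRZ} can be treated without any localization theory.

\begin{proposition}\label{prop:ex}
Condition (C3) holds for all $r$ and $R$ in the following cases.
\begin{itemize}
\item[(i)] $v(x)=\cos 2\pi(\theta+x\cdot\omega)$ with $\omega\in(0,1)^d$, for all but countably many $\theta$.
\item[(ii)] The $v(x)$ are independent and uniformly distributed on $[0,1]$, almost surely.
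\end{itemize}
\end{proposition}

\subsection{Discussion}
The idea of following observables along the localized one-body dynamics is due to \cite{LRZ}. The quantity $\alpha_t$ is Pickl's counting functional, and the block decomposition and averaging in Lemma~\ref{lem:static} are standard steps of his method \cite{Pickl,KP}. The subtraction of a one-body part in Lemma~\ref{lem:key} is an operator version of Hoeffding's decomposition \cite{Hoe}, and is closely related to the correlation errors of Paul, Pulvirenti and Simonella \cite{PPS}. The global $1/N$ rate is known \cite{ES,CLS,PPS}, and Mitrouskas, Petrat and Pickl \cite{MPP} obtained it with counting methods. We reprove it because it takes only two more lines. Section~\ref{sec:alt} uses the usual first-order Schrieffer--Wolff and averaging arguments for strong-coupling limits; see \cite{BFGY}.

What we add is the form of Lemma~\ref{lem:key}. It closes on the one-particle error and retains the factor $\|J_t-F\|$, so it gives the global and the local estimates at once.

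Here, as in \cite{LRZ}, the threshold $\lambda_*$ depends on $\rho$. Neither result gives a light cone at fixed $\lambda$ as $\rho\to\infty$. Indeed, (C3) also holds for a checkerboard potential. For fixed $\rho$, estimate \eqref{gap} below allows $\eps$ of order $1/\log\lambda$, the order found in \cite{LRZ} for the quasi-periodic model.

\section{Fluctuations around the Hartree evolution}\label{sec:fluc}

No assumption on the disorder is needed in this section. Within the two proofs, time is fixed and subscripts label particles.

\begin{lemma}\label{lem:static}
Let $N\ge2$, let $\psi$ be a normalized symmetric state, and let $p=1-q$ be an orthogonal projection on $\ell^2$. Put $\alpha=\|q_1\psi\|^2$. If a bounded operator $A$ on the first two particles satisfies $p_1Ap_1=p_2Ap_2=0$, then
\[
|\br{\psi,A\psi}|\le\|A\|\Big(4\alpha+\frac1{N-1}\Big).
\]
\end{lemma}

\begin{proof}
We may assume $\|A\|=1$. With $\Pi=p_1p_2$ we have $\Pi A\Pi=0$, and hence
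\[
A=(1-\Pi)A(1-\Pi)+A\Pi+\Pi A .
\]
The first term contributes at most $2\alpha$, since $1-\Pi\le q_1+q_2$.

For the second term, let $A_{1j}$ be the copy of $A$ acting on particles $1$ and $j$, and set
\[
\xi_j=A_{1j}p_1p_j\psi,\qquad \xi=\frac1{N-1}\sum_{j=2}^N\xi_j .
\]
The hypothesis gives $\xi_j=q_1\xi_j=q_j\xi_j$. For $j\ne k$, the projection $q_k$ commutes with $A_{1j}p_1p_j$, so $\|q_k\xi_j\|\le\|q_k\psi\|=\sqrt\alpha$. Therefore
\[
|\br{\xi_j,\xi_k}|=|\br{q_j\xi_j,q_k\xi_k}|=|\br{q_k\xi_j,q_j\xi_k}|\le\alpha .
\]
Together with $\|\xi_j\|\le1$, this yields $\|\xi\|^2\le\alpha+\frac1{N-1}$. By the symmetry of $\psi$,
\[
|\br{\psi,A\Pi\psi}|=|\br{q_1\psi,\xi}|\le\frac{\alpha+\|\xi\|^2}{2}\le\alpha+\frac1{2(N-1)} .
\]
The same argument applied to $A^*$ bounds the third term.
\end{proof}

Let $u_t$ be the unitary solution of $i\partial_tu_t=(h+W_t)u_t$ with $u_0=1$. Then $\varphi_t=u_t\varphi_0$.

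\begin{lemma}\label{lem:key}
Let $J$ be a bounded operator on $\ell^2$, let $J_t=u_tJu_t^*$, and let $F$ be a bounded multiplication operator. Then
\begin{equation}\label{keyA}
\Big|\frac d{dt}\Tr(J_tD_t)\Big|\le K\|J_t-F\|\Big(\|D_t\|_1+\frac1N\Big).
\end{equation}
If $J\varphi_0=J^*\varphi_0=0$, then also
\begin{equation}\label{keyB}
\Big|\frac d{dt}\Tr(J_tD_t)\Big|\le K\|J_t-F\|\Big(\alpha_t+\frac1N\Big).
\end{equation}
\end{lemma}

\begin{proof}
We drop the index $t$ and write $\br{\cdot}$ for the expectation in $\psi_{N,t}$. The number $\Tr(J_tp_t)$ is constant in time. By the Schr\"odinger equation and symmetry, the derivative therefore equals
\begin{equation}\label{deriv}
i\big\langle[H_N-h_1-W_1,J_1]\big\rangle=i\,\frac{N-1}N\br{A}-\frac iN\big\langle[W_1,J_1]\big\rangle,\qquad A:=[V_{12}-W_1,J_1].
\end{equation}
For $N=1$ the term containing $A$ is absent.

Both $W_1$ and $V_{12}-W_1=U(\delta_{x_1,x_2}-|\varphi(x_1)|^2)$ are multiplication operators of norm at most $|U|$. They commute with $F_1$, so
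\[
\|A\|\le\kappa,\qquad \|[W_1,J_1]\|\le\kappa,\qquad\text{where }\kappa:=2|U|\,\|J-F\| .
\]
Moreover, $p_2V_{12}p_2=W_1p_2$ by the definition of $W$. Hence $p_2Ap_2=0$.

Under the hypothesis of \eqref{keyB} we have $Jp=pJ=0$ at all times, so $p_1Ap_1=0$ as well. Lemma~\ref{lem:static} bounds \eqref{deriv} by $\kappa(4\alpha+2/N)$, which proves \eqref{keyB}.

In general, $p_1Ap_1=p_1G_2$ for a one-body operator $G$ with $\|G\|\le\kappa$, because $p$ has rank one. From $p_2Ap_2=0$ we get $pGp=0$. This has two consequences. First,
\[
|\br{G_2}|=|\Tr(G\Gamma)|=|\Tr(GD)|\le\kappa\|D\|_1 .
\]
Second, $A-G_2$ satisfies the hypothesis of Lemma~\ref{lem:static}, and its norm is at most $2\kappa$. Thus \eqref{deriv} is bounded by $\kappa(\|D\|_1+8\alpha+3/N)$. Since $2\alpha=\Tr((q-p)D)\le\|D\|_1$, this proves \eqref{keyA}.
\end{proof}

Two global bounds follow by taking $F=0$. For the first, use \eqref{keyB} with $J=q_0$, so that $\Tr(J_tD_t)=\alpha_t$. For the second, integrate \eqref{keyA} and take the supremum over $\|J\|\le1$, which gives $\|D_t\|_1\le\|D_0\|_1+K\int_0^t(\|D_s\|_1+1/N)\,ds$. By Gr\"onwall's inequality,
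\begin{equation}\label{global}
\alpha_t+\frac1N\le e^{Kt}\Big(\alpha_0+\frac1N\Big),\qquad
\|D_t\|_1+\frac1N\le e^{Kt}\Big(\|D_0\|_1+\frac1N\Big).
\end{equation}

\section{Proof of Theorem~\ref{thm:fluc}}\label{sec:pf2}

\subsection{Estimate for the one-body dynamics}
The disorder enters only through the following lemma.

\begin{lemma}\label{lem:one}
Assume (C1), (C2) or (C3). There is a set $X$ with $B_r\subset X\subset B_R$ such that $P=\one_X$ and $P_t=u_tPu_t^*$ have the following property. For all $T,\eta>0$ there is $\lambda_*=\lambda_*(T,\eta,\rho,d)$ such that
\[
\|P_t-P\|\le\eta\qquad\text{for all }\lambda\ge\lambda_*,\ 0\le t\le T\text{ and all normalized }\varphi_0 .
\]
\end{lemma}

\begin{proof}[Proof under (C1)]
Take $X=B_r$ and put $Q_t=e^{-ith}Pe^{ith}$. The kernel of $e^{-ith}$ is symmetric, and $r\le\rho$. Bounding the norm by the sum of the absolute values of the entries, we get
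\[
\|Q_t-P\|=\|[e^{-ith},P]\|\le2\sum_{x\in B_r}\sum_{y\notin B_r}|\br{e^{-ith}\delta_x,\delta_y}|\le 2C_1|B_\rho|e^{\rho}\sum_{z\ne0}e^{-\gamma|z|}=:\eta_0 .
\]
Since $W_t$ commutes with $P$,
\[
\partial_t(u_t^*Q_tu_t)=iu_t^*[W_t,Q_t-P]u_t ,
\]
and the right side has norm at most $2|U|\eta_0$. Hence $\|Q_t-P_t\|\le2|U|t\eta_0$, and so $\|P_t-P\|\le(1+2|U|T)\eta_0$. Finally, $\eta_0\to0$ as $\lambda\to\infty$.
\end{proof}

The other two conditions are treated in Section~\ref{sec:alt}.

\subsection{Completing the proof of Theorem~\ref{thm:fluc}}
Apply Lemma~\ref{lem:one} with
\[
T=\rho/\eps,\qquad \eta=e^{-K\rho/\eps}.
\]
This fixes $\lambda_*$ in both theorems. Let $\lambda\ge\lambda_*$ and $0\le t\le T$.

Since $\varphi_0$ vanishes on $B_R\supset X$, we have $P\varphi_0=0$, and hence $P_t\varphi_t=0$. In particular $\Tr(P_tD_t)=\Tr(P_t\Gamma_t)$. This quantity vanishes at $t=0$, by the hypothesis on $\psi_{N,0}$ and $P\le\one_{B_R}=q_0\one_{B_R}q_0$. Now \eqref{keyB} with $J=F=P$, together with \eqref{global}, gives
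\begin{equation}\label{local}
\Tr(P_t\Gamma_t)\le\eta\int_0^tKe^{Ks}\Big(\alpha_0+\frac1N\Big)ds\le\eta\,e^{Kt}\Big(\alpha_0+\frac1N\Big).
\end{equation}
Moreover, $q_t\one_{B_r}q_t\le q_tPq_t\le q_t(P_t+\eta)q_t=P_t+\eta q_t$. Therefore
\[
\br{\psi_{N,t},\cN^+_{B_r}(t)\psi_{N,t}}\le N\Tr(P_t\Gamma_t)+\eta N\alpha_t\le2\eta\,e^{Kt}(N\alpha_0+1).
\]
This is the claim, because $N\alpha_0=\br{\psi_{N,0},\cN^+(0)\psi_{N,0}}$. \qed

\section{Proof of Theorem~\ref{thm:main}}\label{sec:pf1}

Keep $P$ and $\eta$ as above. The product state satisfies the hypothesis of Theorem~\ref{thm:fluc}, with $\alpha_0=0$ and $D_0=0$. Since $P_t\varphi_t=0$, the operator $P_tD_tP_t=P_t\Gamma_tP_t$ is nonnegative, so its trace norm equals $\Tr(P_t\Gamma_t)$. By \eqref{local} and \eqref{global},
\[
\|PD_tP\|_1\le\|P_tD_tP_t\|_1+2\|P-P_t\|\,\|D_t\|_1\le\frac{3\eta\,e^{Kt}}N .
\]
As $O=POP$, we have $|\Tr(D_tO)|\le\|O\|\,\|PD_tP\|_1$. This proves \eqref{main}. \qed

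\section{Conditions (C2) and (C3), and proof of Proposition~\ref{prop:ex}}\label{sec:alt}

Call an edge $x\sim y$ \emph{resonant} if $v(x)=v(y)$.

\begin{proof}[Proof of Lemma~\ref{lem:one} under (C3)]
Let $X$ consist of $B_r$ and all sites joined to it by paths of resonant edges. Then $X\subset B_R\subset B_{2\rho}$, and no boundary edge of $X$ is resonant. Let $g>0$ be the smallest nonzero value of $|v(x)-v(y)|$ with $x\in B_{2\rho}$ and $y\sim x$.

The matrix $[h,P]$ has entries $\pm1$ on the boundary edges of $X$ and vanishes elsewhere. Define
\[
S(x,y)=\frac{[h,P](x,y)}{v(x)-v(y)}
\]
on those edges, and $S(x,y)=0$ otherwise. Then $[v,S]=[h,P]$, and $\|S\|\le2d/g$ by the Schur test. For $\tilde P=P-S/\lambda$ we obtain
\[
[h+W_t,\tilde P]=-\lambda^{-1}[-\Delta+W_t,S].
\]
Thus $\partial_t(u_t^*\tilde Pu_t)$ has norm at most $2(2d+|U|)\|S\|/\lambda$. Integrating and using $\|\tilde P-P\|=\|S\|/\lambda$, we conclude that
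\begin{equation}\label{gap}
\|P_t-P\|=\|u_t^*Pu_t-P\|\le\frac{4d}{g\lambda}\big(1+(2d+|U|)t\big).
\end{equation}
This proves the lemma under (C3).
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:one} under (C2)]
We show that (C2) implies (C3). Suppose that a resonant path joins $y\notin B_R$ to $x\in B_r$. Take $\varphi_0=\delta_y$ and $f^\lambda_t=e^{i\lambda tv}\varphi_t$. Then
\[
i\partial_tf^\lambda_t(z)=-\sum_{w\sim z}e^{i\lambda t(v(z)-v(w))}f^\lambda_t(w)+U|f^\lambda_t(z)|^2f^\lambda_t(z).
\]
We have $|f^\lambda_t(z)|\le1$ and $|\partial_tf^\lambda_t(z)|\le2d+|U|$. By the Arzel\`a--Ascoli theorem and a diagonal argument, there is a sequence $\lambda\to\infty$ along which $f^\lambda_t(z)\to f_t(z)$ for every $z$, uniformly in $t\in[0,1]$. In the integrated equation, the non-resonant terms disappear by the Riemann--Lebesgue lemma. Hence, pointwise on $\Zb^d$,
\[
f_t=\delta_y+i\int_0^t(E-U|f_s|^2)f_s\,ds,
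\]
where $E$ is the adjacency matrix of the graph of resonant edges.

Let $n$ be the distance from $x$ to $y$ in this graph, and iterate the last equation up to order $n$. The operators $E-U|f_s|^2$ are uniformly bounded on $\ell^\infty$. A product of diagonal matrices and fewer than $n$ factors $E$ has vanishing $(x,y)$ entry. Therefore
\[
f_t(x)=\frac{(it)^n}{n!}E^n(x,y)+O(t^{n+1}),\qquad E^n(x,y)\ge1,
\]
and $f_t(x)\ne0$ for small $t>0$. But (C2), with $\eps=\rho$ and $M$ arbitrarily large, gives $f_t(x)=0$ on $[0,1]$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:ex}]
It suffices to show that there are no resonant edges. In case (i), with $e_j$ the $j$-th unit vector,
\[
v(x+e_j)-v(x)=-2\sin(\pi\omega_j)\sin\big(2\pi(\theta+x\cdot\omega)+\pi\omega_j\big).
\]
This is nonzero for all $x$ and $j$ unless $\theta$ lies in a countable set. In case (ii), each of the countably many edges is resonant with probability zero.
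\end{proof}

\end{document}
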